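\documentclass[12pt]{article}
\usepackage{amsmath,amsfonts,amssymb,amsthm}

\newtheorem{Theorem}{Theorem}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\def\P{{\mathbb P}}
\def\E{{\mathbb E}}
\def\R{{\mathbb R}}
\def\I{{\mathbb I}}

\begin{document}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\section*{\centering\large\bf
A short proof of uniform subexponential asymptotics\\
for the maxima of L\'evy and compound renewal processes}

\begin{abstract}\noindent
Korshunov found the tail asymptotics of $M_t:=\sup_{s\le t}X_s$,
uniformly in $t>0$, for a heavy-tailed L\'evy process with negative
drift. We give a short direct proof of this theorem. The process is
stopped once, on leaving a cone around its mean. This yields a renewal
inequality for the tail of $M_t$, which is solved by induction on the
level. No result on random walks, random sums or tails of infinitely
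divisible laws is used. The same method proves the companion theorem
for compound renewal processes with linear drift.
\\[2mm]
{\it Keywords}: L\'evy process, compound renewal process,
strong subexponential distribution, renewal inequality, single big jump.

{\it AMS 2020 subject classification}: 60G51, 60F10, 60K05
\end{abstract}

\section{Introduction}

Write $\overline F(x):=F(x,\infty)$ for the tail of a measure $F$ on
$\R$. A distribution $F$ with $\overline F>0$ everywhere is
{\it long-tailed} if $\overline F(x+y)\sim\overline F(x)$ as
$x\to\infty$ for each fixed $y$. It is {\it subexponential},
$F\in\mathcal S$, if the law $G$ of its positive part satisfies
$\overline{G*G}(x)\sim2\overline G(x)$. It is
{\it strong subexponential}, $F\in\mathcal S^*$, if its mean is finite and
\[
\int_0^x\overline F(x-y)\overline F(y)\,dy
\ \sim\ 2\overline F(x)\int_0^\infty\overline F(y)\,dy .
\]
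The {\it integrated tail distribution} $F_I$ on $[0,\infty)$ is given
by $\overline F_I(x):=\min(1,\int_x^\infty\overline F(y)dy)$.
We take as known that $\mathcal S^*\subset\mathcal S$ and that
subexponential distributions are long-tailed; see Foss et al.\ (2013,
Theorem 3.27 and Lemma 3.2).

Let $S_n$ be a random walk whose steps have distribution $F$ and mean
$-m<0$. The relation
\begin{equation}\label{walk}
\P\Bigl\{\sup_{k\le n}S_k>x\Bigr\}
\ \sim\ \frac1m\int_x^{x+mn}\overline F(v)\,dv
\quad\mbox{as }x\to\infty
\end{equation}
holds for $n=\infty$ when $F_I\in\mathcal S$ (Veraverbeke (1977)), and
uniformly in $n\ge1$ when $F\in\mathcal S^*$ (Korshunov (2002); Foss
et al.\ (2013, Theorem 5.3)). Korshunov (2018) carried \eqref{walk}
over to compound renewal processes, and from those to L\'evy processes.

In Section \ref{sec:Levy} we prove his theorem on L\'evy processes
directly. Besides the two facts quoted above, the proof relies only on
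the strong law of large numbers, the strong Markov property and the
compensation formula. In Section \ref{sec:renewal} the same method
gives his theorem on compound renewal processes, which contains the
uniform version of \eqref{walk}. Earlier proofs, and the ideas we
borrow from them, are discussed after Theorems \ref{thm:Levy} and
\ref{thm:renewal}.

Throughout, the symbols $\sim$ and $o(\cdot)$ refer to $x\to\infty$ and
are {\it uniform in $t$}. Likewise, ``for large $x$'' means beyond a
threshold that does not depend on $t$.

\section{Asymptotics for the maximum of a L\'evy process}
\label{sec:Levy}

Let $X$ be a L\'evy process with $X_0=0$ and L\'evy measure $\Pi$.
Let $F$ be the distribution of $X_1$, and put $M_t:=\sup_{s\le t}X_s$
for $t\in(0,\infty]$.

\begin{Theorem}\label{thm:Levy}
Suppose that $\E X_1=-m$ is finite and negative. Then
\[
\P\{M_t>x\}\ \sim\ \frac1m\int_x^{x+mt}\overline F(v)\,dv
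\quad\mbox{as }x\to\infty
\]

{\rm(i)} for $t=\infty$, if $F_I\in\mathcal S$;

{\rm(ii)} uniformly in $t\in(0,\infty]$, if $F\in\mathcal S^*$.
\end{Theorem}

This is Theorem 6 of Korshunov (2018). For earlier results on
$M_\infty$ see Kl\"uppelberg et al.\ (2004) and Maulik and Zwart
(2006). The original proof of (ii) has four layers. It starts from the
uniform version of \eqref{walk}. It passes to compound renewal
processes by Kesten's bound and a large deviation estimate for the
number of jumps. It then adds the Gaussian part and the small jumps by
Cram\'er's and Doob's inequalities. It also needs
$\overline\Pi\sim\overline F$, a relation that goes back to Embrechts
et al.\ (1979). We use none of these layers, and obtain
$\overline\Pi\sim\overline F$ along the way.

Foss et al.\ (2024) treat the wider problem of random horizons. They
also reach L\'evy processes through the compound Poisson component.
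Their estimate has an additive error $O(e^{-\beta x})$, so it does not
cover (ii) as $t\downarrow0$.

The argument closest to ours is the proof of Veraverbeke's theorem by
Zachary (2004). Stopping a walk at a tilted level is his idea, and his
Remark~2 suggests the two-sided boundary used below. He iterates the
stopping time and estimates the resulting geometric sum by Kesten's
bound. Foss et al.\ (2024) iterate in the same way, which calls for
control of all convolution powers, uniformly in the horizon.
Denisov and Wachtel (2012) avoid geometric sums by constructing
supermartingales, for the overall and the cycle maximum of a random
walk with $F\in\mathcal S^*$.

Our proof makes three changes to Zachary's scheme. We stop in continuous
time, so that the process need not be decomposed and small $t$ is
handled together with large $t$. We stop only once, and replace the
geometric sum by Lemma \ref{lem}; the induction there is akin to the
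usual proof of Kesten's bound, but involves a single convolution.
Finally, we compare $\overline\Pi$ with $\overline F$ by putting $t=1$
in the bounds being proved.

The lemma is stated so that it serves both sections. Let $F$ be any
distribution with finite mean, let $m>0$, and attach to each index $t$
a number $\ell(t)\in(0,\infty]$. Put
\[
I_t(x):=\int_0^{\ell(t)}\overline F(x+ms)\,ds
=\frac1m\int_x^{x+m\ell(t)}\overline F(v)\,dv ,
\]
and assume that
\begin{equation}\label{cases}
\mbox{either}\quad F_I\in\mathcal S\mbox{ and }\ell\equiv\infty,
\qquad\mbox{or}\quad F\in\mathcal S^*.
\end{equation}
As $F_I$, respectively $F$, is long-tailed,
\begin{equation}\label{long}
I_t(x+y)\sim I_t(x)\quad\mbox{for each fixed }y.
\end{equation}
A change of variable shows that, for $\varepsilon\in(0,1)$,
\begin{equation}\label{slope}
\begin{split}
\int_0^{\ell(t)}\overline F(x+(1-\varepsilon)ms)\,ds
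&\le\frac{I_t(x)}{1-\varepsilon},\\
\int_0^{\ell(t)}\overline F(x+(1+\varepsilon)ms)\,ds
&\ge\frac{I_t(x)}{1+\varepsilon}.
\end{split}
\end{equation}

\begin{Lemma}\label{lem}
Assume \eqref{cases}. Let $u_t:\R\to[0,1]$ be non-increasing functions
such that $u_t(r_0)\le\ell(t)$ for some $r_0>0$ and all $t$. Suppose
that for each $\varepsilon\in(0,1/6]$ there are measures $\mu_t$ on
$\R$, of total mass at most $\varepsilon$, such that for large $x$
\begin{equation}\label{hyp}
u_t(x)\le\int_\R u_t(x-y)\,\mu_t(dy)
\qquad\mbox{and}\qquad \overline\mu_t(x)\le2I_t(x).
\end{equation}
Then there are a constant $C$, independent of $\varepsilon$ and $t$,
and numbers $r=r(\varepsilon)$ such that
\[
u_t(x)\le\overline\mu_t(x-r)+C\varepsilon I_t(x)
\quad\mbox{for large }x.
\]
\end{Lemma}

\begin{proof}
We omit the index $t$; no constant below depends on it.
For each sufficiently large fixed $r$,
\begin{equation}\label{middle}
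\int_r^{x-r}I(x-y)\overline F(y)\,dy
\le\Bigl(2\int_r^\infty\overline F(y)\,dy+o(1)\Bigr)I(x).
\end{equation}
Indeed, let $F\in\mathcal S^*$. Each of the intervals $[0,r]$ and
$[z-r,z]$ contributes at least $\overline F(z)\int_0^r\overline F$ to
$\int_0^z\overline F(z-y)\overline F(y)dy$. Hence $[r,z-r]$
contributes at most $(2\int_r^\infty\overline F+o(1))\overline F(z)$
as $z\to\infty$. Put $z=x+ms$ and integrate over $s\in(0,\ell)$.
If instead $F_I\in\mathcal S$ and $\ell=\infty$, then
$\int_{[0,x]}\overline F_I(x-y)F_I(dy)\sim\overline F_I(x)$, and
$[0,r]$ contributes at least $(1-\overline F_I(r))\overline F_I(x)$.
This gives \eqref{middle}, because beyond $r$ the distribution $F_I$
has density $\overline F$ and tail $mI$.

Fix $\varepsilon$. By \eqref{long} and \eqref{middle}, for every
sufficiently large $r\ge r_0$ there is an $R\ge2r$ such that
\eqref{hyp} holds for $x\ge r$ and, for $x\ge R$,
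\[
I(x-r)\le2I(x),\qquad
\frac2m\int_r^{x-r}I(z)\overline F(x-z)\,dz\le\varepsilon I(x).
\]
We claim that, if $x\ge R$ and $u\le KI$ on $[r,x-r]$, then
\begin{equation}\label{step}
u(x)\le\overline\mu(x-r)+3K\varepsilon I(x).
\end{equation}
In the integral in \eqref{hyp}, the values $y>x-r$ contribute at most
$\overline\mu(x-r)$. For $y\le x-r$, since $u$ is non-increasing and
$-I'\le\overline F/m$ a.e.,
\[
u(x-y)\le KI(x-\max(y,r))
\le KI(x-r)+\frac Km\int_r^{x-r}\I\{z<y\}\overline F(x-z)\,dz .
\]
So these values contribute at most
\[
K\varepsilon I(x-r)
+\frac Km\int_r^{x-r}\overline\mu(z)\overline F(x-z)\,dz
\ \le\ 3K\varepsilon I(x),
\]
which proves the claim.

First take $\varepsilon=1/6$, denote the corresponding $r,R$ by
$r_1,R_1$, and put $K:=\max(8,1/\overline F(R_1+m))$. On $[r_1,R_1]$
we have $u\le\min(1,\ell)\le KI$. If $x\ge R_1$ and $u\le KI$ on
$[r_1,x-r_1]$, then \eqref{step} gives
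$u(x)\le(4+K/2)I(x)\le KI(x)$. By induction in steps of length $r_1$,
we get $u\le KI$ on all of $[r_1,\infty)$.
For any other $\varepsilon$, choose $r\ge r_1$. Then \eqref{step}
holds for all $x\ge R$ with this same $K$, and we may take $C=3K$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:Levy}]
Put $u_t(x):=\P\{M_t>x\}$ and $\ell(t):=t$. We must show that
$u_t(x)\sim I_t(x)$. Fix $\varepsilon\in(0,1/6]$ and let
\begin{equation}\label{sigma}
\sigma:=\inf\{s\ge0:\ |X_s+ms|>A+\varepsilon ms\}.
\end{equation}
Since $X_s/s\to-m$ a.s.\ (Sato (1999, Theorem 36.5)), we can choose
$A\ge2m$ so that $\P\{\sigma<\infty\}\le\varepsilon$. Let
\[
\mu_t(dy):=\P\{\sigma<\infty,\ \sigma\le t,\ X_\sigma\in dy\}.
\]
The process does not exceed $A$ before time $\sigma$. So, by the strong
Markov property at $\sigma$,
\begin{equation}\label{renewal}
\overline\mu_t(x)\ \le\ u_t(x)\ \le\ \int_\R u_t(x-y)\,\mu_t(dy),
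\qquad x>A.
\end{equation}
For $x>A$, the event defining $\overline\mu_t(x)$ occurs exactly when
$X$ jumps above $x$ at some time $s\le t\wedge\sigma$, and there is at
most one such time. By the compensation formula (Bertoin (1996,
Section O.5)), the mean number of such jumps is
$\E\int_0^{t\wedge\sigma}\overline\Pi(x-X_{s-})ds$. Here $X_{s-}$ lies
within $A+\varepsilon ms$ of $-ms$. Keeping only the event
$\{\sigma=\infty\}$ for the lower bound, we get, for $x>A$ and all $t$,
\begin{align}
\overline\mu_t(x)&\le
\int_0^t\overline\Pi(x-A+(1-\varepsilon)ms)\,ds,\label{up}\\
\overline\mu_t(x)&\ge\P\{\sigma=\infty\}
\int_0^t\overline\Pi(x+A+(1+\varepsilon)ms)\,ds.\label{low}
\end{align}

{\it Upper bound.}
On $\{\sigma=\infty\}$ we have $\inf_{s\le1}X_s\ge-2A$, so this
inequality has probability at least $1-\varepsilon$. Apply it to the
process restarted at $\sigma$, in the manner of the L\'evy--Ottaviani
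inequality, and then use \eqref{low} with $t=1$:
\begin{equation}\label{PiF}
\overline F(x)\ \ge\ (1-\varepsilon)\,\overline\mu_1(x+2A)
\ \ge\ (1-\varepsilon)^2\,\overline\Pi(x+4A),\qquad x>0.
\end{equation}
Now \eqref{up}, \eqref{PiF}, \eqref{slope} and \eqref{long} yield, for
$x>5A$,
\begin{equation}\label{muI}
\overline\mu_t(x)\ \le\ (1-\varepsilon)^{-3}I_t(x-5A)
\ \sim\ (1-\varepsilon)^{-3}I_t(x).
\end{equation}
As $(6/5)^3<2$, both conditions in \eqref{hyp} hold.

The condition $u_t(r_0)\le t$ is a standard estimate, and is trivial
for $t>1$. Choose $r_0$ so that the event
$\{\sup_{s\le2}|X_s|\le r_0/2\}$ has probability at least $1/e$.
Let $t\le1$ and $n:=\lceil1/t\rceil$, so that $nt\le2$. On that event
none of the $n$ independent variables
$\sup_{s\le t}(X_{kt+s}-X_{kt})$, $0\le k<n$, exceeds $r_0$. Thus
$e^{-1}\le(1-u_t(r_0))^n\le e^{-nu_t(r_0)}$, and $u_t(r_0)\le1/n\le t$.

Lemma \ref{lem} therefore gives
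\begin{equation}\label{main}
u_t(x)\le\overline\mu_t(x-r)+C\varepsilon I_t(x)
\quad\mbox{for large }x.
\end{equation}
By \eqref{muI} and \eqref{long},
$u_t(x)\le((1-\varepsilon)^{-3}+C\varepsilon+o(1))I_t(x)$.
Let $\varepsilon\downarrow0$.

{\it Lower bound in case {\rm(ii)}.}
Take $t=1$ in \eqref{main} and \eqref{up}. For large $x$,
\[
\overline F(x)\ \le\ u_1(x)\ \le\
\overline\Pi(x-r-A)+C\varepsilon\overline F(x).
\]
Since $F$ is long-tailed and $\varepsilon$ is arbitrary, this and
\eqref{PiF} show that $\overline\Pi(x)\sim\overline F(x)$. Then
\eqref{renewal}, \eqref{low}, \eqref{slope} and \eqref{long} give
\[
u_t(x)\ \ge\ \overline\mu_t(x)\ \ge\
\frac{1-\varepsilon+o(1)}{1+\varepsilon}\,I_t(x).
\]
Let $\varepsilon\downarrow0$.

{\it Lower bound in case {\rm(i)}.}
For $x>A$ and $k=0,1,\ldots$, the event
\[
\{\sigma>k,\ X_{k+1}-X_k>x+A+(1+\varepsilon)mk\}
\]
implies $X_{k+1}>x$, and hence $k<\sigma\le k+1$. So these events are
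disjoint, and by independence of increments
\[
u_\infty(x)\ \ge\ (1-\varepsilon)\sum_{k\ge0}
\overline F(x+A+(1+\varepsilon)mk)
\ \ge\ \frac{1-\varepsilon}{1+\varepsilon}\,I_\infty(x+A).
\]
Use \eqref{long} and let $\varepsilon\downarrow0$.
\end{proof}

The proof also contains the principle of a single big jump, in a form
that is uniform over all horizons.

\begin{Corollary}
In case {\rm(ii)} of Theorem \ref{thm:Levy}, fix $\varepsilon\in(0,1)$
and define $\sigma$ by \eqref{sigma}. Then
\[
\lim_{A\to\infty}\liminf_{x\to\infty}\inf_{0<t<\infty}
\P\{\sigma\le t,\ X_\sigma>x\mid M_t>x\}=1.
\]
\end{Corollary}

\begin{proof}
By \eqref{low}, $\overline\Pi\sim\overline F$ and Theorem
\ref{thm:Levy}, the lower limit in $x$ is at least
$\P\{\sigma=\infty\}/(1+\varepsilon)$, which tends to
$1/(1+\varepsilon)$ as $A\to\infty$. For $x>A$ the event
$\{\sigma\le t,X_\sigma>x\}$ shrinks as $\varepsilon$ decreases, so
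$\varepsilon$ in this bound may be taken arbitrarily small.
\end{proof}

\section{Asymptotics for the maximum of a compound renewal process}
\label{sec:renewal}

Let $\tau,\tau_1,\tau_2,\ldots$ be i.i.d.\ positive random variables
with finite mean $1/\lambda$. Put $T_0:=0$,
$T_n:=\tau_1+\ldots+\tau_n$ and $N_t:=\max\{n:T_n\le t\}$. Let
$Y,Y_1,Y_2,\ldots$ be i.i.d., independent of the $\tau$'s, with finite
mean. In this section $F$ is the distribution of $Y$, $c$ is a real
number, and
\[
X_t:=\sum_{i=1}^{N_t}Y_i+ct,\qquad M_t:=\sup_{s\le t}X_s .
\]

\begin{Theorem}\label{thm:renewal}
Suppose that $\E Y+c/\lambda=-m<0$ and $F\in\mathcal S^*$. If $c>0$,
suppose also that $\P\{c\tau>x\}=o(\overline F(x))$. Then, uniformly
in $t>0$,
\[
\P\{M_t>x\}\ \sim\ \frac1m\int_x^{x+m\E N_t}\overline F(v)\,dv
\quad\mbox{as }x\to\infty.
\]
If $t\to\infty$ as well, $\E N_t$ may be replaced by $\lambda t$.
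\end{Theorem}

This is Theorem 3 of Korshunov (2018), where it is deduced from
\eqref{walk}. Here \eqref{walk} is instead the special case
$\tau\equiv1$, $c=0$. The extension to random horizons is due to Foss
et al.\ (2024). Our lower bound is the customary sum over the position
of the big jump, and the upper bound again comes from Lemma \ref{lem}.
We need one more textbook fact (Foss et al.\ (2013, Corollary 3.18)):
if $F\in\mathcal S$ and $\overline G=o(\overline F)$, then
$\overline{F*G}\sim\overline F$. With $c^+:=\max(c,0)$ it gives
$\P\{Y+c^+\tau>x\}\sim\overline F(x)$.

\begin{proof}
Put $u_t(x):=\P\{M_t>x\}$ and $\ell(t):=\E N_t$. Choose $t_1$ with
$\E N_{t_1}\ge1$, and let $r_0:=c^+t_1+1$. For $t\le t_1$ we have
$u_t(r_0)\le\P\{N_t\ge1\}\le\E N_t$, so $u_t(r_0)\le\ell(t)$ for all
$t$. If $\ell(t)=0$, both sides of the assertion vanish for
$x\ge r_0$, and we discard such $t$.

Fix $\varepsilon\in(0,1/6]$ and let
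\[
\nu:=\inf\{n\ge1:\ |X_s+mn|>A+\varepsilon mn
\mbox{ for some }s\in[T_{n-1},T_n]\}.
\]
Almost surely $X_{T_n}/n\to-m$ and $(\tau_n+|Y_n|)/n\to0$, so we can
choose $A>0$ with $\P\{\nu<\infty\}\le\varepsilon$.

{\it Upper bound.}
Let $\mu_t(dy):=\P\{\nu<\infty,\ M_{T_\nu\wedge t}\in dy\}$.
On $\{\nu=\infty\}$ we have $M_t\le A$. On $\{\nu<\infty\}$ we have
$M_t\le M_{T_\nu\wedge t}+M'_t$, where $M'_t$ is the maximum over
$[0,t]$ of the independent copy $X_{T_\nu+s}-X_{T_\nu}$ of $X$. So the
first inequality in \eqref{hyp} holds for $x>A$.

Let $z_n:=x-A+(1-\varepsilon)m(n-1)$. If $\nu=n$ and
$M_{T_n\wedge t}>x>A$, then $X_s-X_{T_{n-1}}>z_n$ for some
$s\in(T_{n-1},T_n\wedge t]$. Separating $s=T_n$ from $s<T_n$, we get
\begin{align*}
\overline\mu_t(x)\ \le\ &\sum_{n\ge1}\P\{T_n\le t,\ Y_n+c^+\tau_n>z_n\}\\
&+\I\{ct>x-A\}\sum_{n\ge1}\P\{T_{n-1}\le t\}\P\{c\tau>z_n\}.
\end{align*}
In the first sum one event decreases and the other increases in
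$\tau_n$. By Chebyshev's association inequality, applied given
$T_{n-1}$ and $Y_n$, the $n$th term is at most
$\P\{T_n\le t\}\P\{Y+c^+\tau>z_n\}$. If $ct>x-A$ and $x$ is large,
then $\P\{T_1\le t\}\ge1/2$. So, after a shift of index, the second
line is at most $3\sum_{n\ge1}\P\{T_n\le t\}\P\{c\tau>z_n\}$. Hence
\begin{align*}
\overline\mu_t(x)
&\le(1+o(1))\sum_{n\ge1}\P\{T_n\le t\}\overline F(z_n)\\
&\le(1+o(1))\,\E\int_0^{N_t}\overline F(x-A-m+(1-\varepsilon)ms)\,ds
\ \le\ \frac{1+o(1)}{1-\varepsilon}\,I_t(x).
\end{align*}
The last step uses Jensen's inequality (the integral is concave in its
upper limit), \eqref{slope} and \eqref{long}. Lemma \ref{lem} now
yields $u_t(x)\le((1-\varepsilon)^{-1}+C\varepsilon+o(1))I_t(x)$.

{\it Lower bound.}
Let $k:=\lceil(1-\varepsilon)\E N_t\rceil$. Since $N_t/t\to\lambda$
a.s.\ and $\E N_t/t\to\lambda$, there is a $t_0$ such that
$\P\{N_t\ge k\}\ge1-\varepsilon$ for $t>t_0$. For such $t$ and
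$n\le k$, the event
\[
G_n:=\{\nu\ge n,\ T_n\le t,\ X_{T_n-}\ge-A-(1+\varepsilon)mn\}
\]
is independent of $Y_n$. It contains $\{\nu=\infty,N_t\ge k\}$, so
$\P(G_n)\ge1-2\varepsilon$. For $x>A$, the event
$G_n\cap\{Y_n>x+A+(1+\varepsilon)mn\}$ implies $M_t>x$ and $\nu=n$.
Summing over $n$, and using the monotonicity of $\overline F$ and
\eqref{slope}, we get
\[
u_t(x)\ge(1-2\varepsilon)\sum_{n=1}^k\overline F(x+A+(1+\varepsilon)mn)
\ge\frac{(1-2\varepsilon)(1-\varepsilon)}{1+\varepsilon}\,I_t(x+A+2m).
\]

For $t\le t_0$, let $\kappa:=\inf\{n:|Y_1+\ldots+Y_n|>L\}$. If $x>L$,
the event $\{\kappa\ge n,\ T_n\le t,\ Y_n>x+L+|c|t_0\}$ implies
$M_t>x$ and $\kappa=n$. Also,
$\P\{T_n\le t\}\le\P\{\tau_1\le t\}\P\{T_{n-1}\le t_0\}$ and
$\P\{\tau_1\le t\}\le\E N_t$. Therefore
\begin{align*}
u_t(x)&\ge\overline F(x+L+|c|t_0)
\sum_{n\ge1}\P\{T_n\le t\}\P\{\kappa\ge n\}\\
&\ge\overline F(x+L+|c|t_0)\,\E N_t
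\Bigl(1-\sum_{n\ge1}\P\{T_{n-1}\le t_0\}\P\{\kappa<n\}\Bigr).
\end{align*}
As $\sum_n\P\{T_{n-1}\le t_0\}=1+\E N_{t_0}<\infty$, dominated
convergence makes the last sum less than $\varepsilon$ for a suitable
$L$. Then $u_t(x)\ge(1-\varepsilon)I_t(x+L+|c|t_0)$.

Apply \eqref{long} in both ranges of $t$ and let
$\varepsilon\downarrow0$ to obtain $u_t(x)\sim I_t(x)$. Finally, by
concavity, replacing $\E N_t$ by $\lambda t$ changes $I_t(x)$ by a
factor between $1$ and $\lambda t/\E N_t$, which tends to $1$ as
$t\to\infty$.
\end{proof}

\section*{\centering\small References}

\begin{enumerate}\small\itemsep=0pt

\item Bertoin, J. (1996). {\it L\'evy Processes}. Cambridge Univ. Press.

\item Denisov, D. and Wachtel, V. (2012).
Martingale approach to subexponential asymptotics for random walks.
{\it Electron. Commun. Probab.} {\bf 17}, no.~6, 1--9.

\item Embrechts, P., Goldie, C. M. and Veraverbeke, N. (1979).
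Subexponentiality and infinite divisibility.
{\it Z. Wahrscheinlichkeitstheorie verw. Gebiete} {\bf 49}, 335--347.

\item Foss, S., Korshunov, D. and Palmowski, Z. (2024).
Maxima over random time intervals for heavy-tailed compound renewal and
L\'evy processes. {\it Stochastic Process. Appl.} {\bf 176}, 104422.

\item Foss, S., Korshunov, D. and Zachary, S. (2013).
{\it An Introduction to Heavy-Tailed and Subexponential Distributions},
2nd edn. Springer, New York.

\item Kl\"uppelberg, C., Kyprianou, A. E. and Maller, R. A. (2004).
Ruin probabilities and overshoots for general L\'evy insurance risk
processes. {\it Ann. Appl. Probab.} {\bf 14}, 1766--1801.

\item Korshunov, D. (2002).
Large-deviation probabilities for maxima of sums of independent random
variables with negative mean and subexponential distribution.
{\it Theory Probab. Appl.} {\bf 46}, 355--366.

\item Korshunov, D. (2018).
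On subexponential tails for the maxima of negatively driven compound
renewal and L\'evy processes.
{\it Stochastic Process. Appl.} {\bf 128}, 1316--1332.
Theorem numbers refer to arXiv:1608.09004.

\item Maulik, K. and Zwart, B. (2006).
Tail asymptotics for exponential functionals of L\'evy processes.
{\it Stochastic Process. Appl.} {\bf 116}, 156--177.

\item Sato, K. (1999).
{\it L\'evy Processes and Infinitely Divisible Distributions}.
Cambridge Univ. Press.

\item Veraverbeke, N. (1977).
Asymptotic behaviour of Wiener--Hopf factors of a random walk.
{\it Stochastic Process. Appl.} {\bf 5}, 27--37.

\item Zachary, S. (2004). A note on Veraverbeke's theorem.
{\it Queueing Syst.} {\bf 46}, 9--14.

\end{enumerate}

\end{document}
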